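\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Xr}{X_{\rm rad}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\allowdisplaybreaks

\begin{document}
\title{\bf Very singular solutions of higher order parabolic equations with absorption in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study self-similar very singular solutions of $\partial_tu+(-\Delta)^mu+|u|^{p-1}u=0$ in $\R^N\times(0,\infty)$. If $N\geq2$, we prove that real ones exist for every $1<p<1+2m/N$ and that their number is at least $c(p-1)^{-[N/2]}$. In any dimension, each radial bifurcation branch extends to $p=1$ among complex solutions with a logarithmically rotating phase. Among real solutions this is false: if $N=1$ and $m$ is large, the branch issued from $p=1+2m$ returns to zero at $p=1+2m/3$.
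\end{abstract}

\section{Introduction}
Let $m\geq1$ be an integer and $p>1$. The equation
\begin{equation}\label{E0}
\partial_tu+(-\Delta)^mu+|u|^{p-1}u=0\quad\text{in }\R^N\times(0,\infty)
\end{equation}
is the case $a=b=1$, $\beta=0$ of
\begin{equation}\label{E1}
\partial_tu+a(-\Delta)^mu+b\,t^\beta|u|^{p-1}u=0.
\end{equation}
We always assume that $a,b\in\C$ have positive real parts, that $\beta>-1$, and that $(1+\beta)(N-2m)<N$. The last inequality is automatic if $\beta=0$ or $N\leq2m$. Set
\[
\alpha=\frac{1+\beta}{p-1},\qquad \sigma=2m\alpha-N,\qquad p_l=1+\frac{2m(1+\beta)}{N+l}\quad(l=0,1,\dots),
\]
so that $p<p_l$ is equivalent to $\sigma>l$. If $\lambda=\alpha+i\omega$ with $\omega\in\R$, the function $u(x,t)=t^{-\lambda}V(x/t^{1/2m})$ solves \eqref{E1} exactly when
\begin{equation}\label{P}
\LL V+b|V|^{p-1}V=\lambda V\quad\text{in }\R^N,\qquad \LL:=a(-\Delta)^m-\frac1{2m}\,y\cdot\nabla .
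\end{equation}
We call {\it profile} a nonzero solution $V\in C^{2m}(\R^N)$ of \eqref{P} such that, for some $C,\delta>0$,
\begin{equation}\label{decay}
|V(y)|\leq Ce^{-\delta|y|^\kappa},\qquad \kappa:=\frac{2m}{2m-1}.
\end{equation}
The profile is {\it real} if $\omega=0$ and $V$ is real valued. When $p<p_0$, a profile gives a {\it very singular solution}: as $t\to0$, $u$ tends to zero uniformly outside any neighbourhood of the origin, while $\|u(\cdot,t)\|_{L^1}=t^{-\sigma/2m}\|V\|_{L^1}\to\infty$.

For \eqref{E0} with $m=1$, Brezis and Friedman \cite{BF} showed that a singularity at $(0,0)$ is removable if $p\geq p_0$. For every $p<p_0$ a positive profile was found by Brezis, Peletier and Terman \cite{BPT} and by Galaktionov, Kurdyumov and Samarskii \cite{GKS}. Escobedo and Kavian \cite{EK} obtained profiles as critical points in a weighted Sobolev space.

When $m\geq2$, problem \eqref{P} has neither a maximum principle nor such a variational structure. Galaktionov and Williams \cite{GW} proved that small radial profiles of \eqref{E0} bifurcate from zero at $p=p_l$, $l$ even. On the basis of numerical continuation, they predicted that profiles exist in the whole range $1<p<p_0$, with a radial one for each even $l<\sigma$, that is
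\[
M:=\lceil\sigma/2\rceil
\]
in all. Galaktionov \cite{Ga} extended the local theory to $\beta\neq0$. In \cite[\S2.5]{Ga} he singled out, as the main open problem, to decide when the branch issued from $p_l$ extends to $p=1$. The branches computed for $\beta=0$ are monotone in $p$, but for $\beta>0$ he computed one which joins $p_0$ to $p_2$. As far as we know, existence had been proved only close to the exponents $p_l$.

We first treat existence in the whole range. Two real profiles are {\it congruent} if $V_2=\pm V_1\circ R$ for some $R\in O(N)$.
\medskip

\noindent{\bf Theorem A} {\it Assume $a=b=1$ and $N\geq2$. For every $1<p<p_0$ there exists a real profile. The number of pairwise non-congruent real profiles is at least $c\,(p-1)^{-[N/2]}$, where $c=c(N,m,\beta)>0$.}
\medskip

These profiles have dihedral symmetries. For radial profiles, and on the line, the same method gives the following.
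\medskip

\noindent{\bf Theorem B} {\it Assume $a=b=1$ and let $j\geq0$ be an integer.

\noindent I- If $N\geq1$ and $p_{4j+2}<p<p_{4j}$, there exists a real radial profile.

\noindent II- If $N=1$ and $p_{4j+3}<p<p_{4j}$, there exists a real profile which is even or odd.}
\medskip

We next turn to the continuation problem. It has a positive answer, with no exceptional exponent, if $\omega$ is treated as an unknown. From now on profiles are taken in the Hilbert space $X$ of Section 2, and topological notions refer to its norm. For $N=1$, radial means even.
\medskip

\noindent{\bf Theorem C (global continuation)} {\it For every even $l\geq0$ there is a connected set $\mathcal C_l$ of triples $(p,\omega,V)$, where $V$ is a radial complex profile, such that $(p_l,0,0)\in\overline{\mathcal C_l}$ and every $p\in(1,p_l)$ occurs on $\mathcal C_l$. In particular, for all $N\geq1$ and $1<p<p_0$, equation \eqref{E1} has a radial very singular solution $t^{-\alpha-i\omega}V(x/t^{1/2m})$.}
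\medskip

If $a=b=1$, the set $\mathcal C_l$ coincides near $(p_l,0,0)$ with the real branch of \cite{GW,Ga}, up to constant phases. For $m=1$, $\beta=0$, the theorem applies to the complex Ginzburg--Landau equation, whose subcritical asymptotics were studied by perturbation from $p_0$ in \cite{HKN}.

The number $M$ is also the right one in the complex setting. We call a radial profile {\it nondegenerate} if the linearization of \eqref{P} with respect to $(\omega,V)$, in the radial part of $X$, has kernel $\R\,(0,iV)$.
\medskip

\noindent{\bf Theorem D (number of radial profiles)} {\it Assume $1<p<p_0$ and $p\neq p_l$ for all even $l$. The pairs $(\omega,V)$, where $V$ is a radial complex profile taken modulo constant phases, form a compact set of total index $M$. If all of them are nondegenerate, there are at least $M$.}
\medskip

The index is a fixed point index, defined in Section 4. Our last result shows that complex profiles cannot be avoided in Theorem C, even for the autonomous equation \eqref{E0}. For large $m$ it disproves the expectation, expressed in \cite[\S2.4]{Ga}, that the first branch persists on all of $(1,p_0)$.
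\medskip

\noindent{\bf Theorem E (a closed real branch)} {\it There is an integer $m_0$ with the following property. Assume $N=1$, $a=b=1$, $\beta\geq0$ and $m\geq m_0$. In the closure of the set of pairs $(p,V)$, where $V$ is a real even profile, the connected component of $(p_0,0)$ contains $(p_2,0)$. All its other points satisfy $p_2<p<p_0$.}
\medskip

Theorems A--D follow from a weighted energy estimate and degree theory. The spectral theory of $\LL$ in exponentially weighted spaces is due to Egorov, Galaktionov, Kondratiev and Pohozaev \cite{EGKP}, and we reprove the part we need. Our estimate combines conjugation by an exponential weight, as in \cite{Da}, with the splitting of \cite{EK}: the weight controls the far region and the absorption controls the bounded one. Degree theory is an established tool for large self-similar solutions \cite{JS}, and the rotating phase is customary for the Ginzburg--Landau equation \cite{PS}. Theorem C follows the scheme of Rabinowitz \cite{Ra} and of its equivariant versions, see Ize \cite{Iz}. The point is that all the complex bifurcation points have the same index, so that they cannot cancel. Theorem E is obtained from a moment identity and a continuity argument in Fourier variables.

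Two questions are left open. We do not know whether a real profile exists when $N=1$ and $p_{4j+4}\leq p\leq p_{4j+3}$. Nor do we decide whether there are always $M$ {\it real} radial profiles.

The remaining sections are: 2 The profile equation - 3 Existence of real very singular solutions - 4 Global branches of radial solutions - 5 A closed real branch.

\section{The profile equation}
We write $\|\cdot\|$ for the norm of $L^2(\R^N)$, $\jy=(1+|y|^2)^{1/2}$, and
\[
\lambda_l=\frac{N+l}{2m},\qquad p^*=1+\frac{4m(1+\beta)}N>p_0 .
\]
Our assumption on $\beta$ means that $p^*(N-2m)<N+2m$. We fix $q>p^*$ such that $q(N-2m)<N+2m$.

\subsection{The weighted energy estimate}
Let $\phi=\epsilon\jy^\kappa$, where $\epsilon\in(0,1]$ will be chosen below. Let $D^m=\Delta^{m/2}$ for even $m$ and $D^m=\nabla\Delta^{(m-1)/2}$ for odd $m$. With $w=e^\phi V$, we define Hilbert spaces $H$ and $X$ by the norms
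\[
\|V\|_H=\|w\|,\qquad \|V\|_X^2=\|D^mw\|^2+\|\jy^{\kappa/2}w\|^2 .
\]
The space $C_0^\infty$ is dense in $X$, and $O(N)$ acts isometrically on $X$. For every $R>0$,
\begin{equation}\label{split}
\|V\|_H^2\leq R^{-\kappa}\|V\|_X^2+\int_{B_R}|w|^2dy .
\end{equation}
By \eqref{split}, Rellich's theorem and Sobolev's inequality, the map $V\mapsto w$ is compact from $X$ to $L^2\cap L^{q+1}$. The form associated with $\LL$ in $H$ is
\[
\BB(V,Z)=a\int D^mV\cdot D^m(e^{2\phi}\bar Z)\,dy-\frac1{2m}\int(y\cdot\nabla V)\,\bar Z\,e^{2\phi}dy .
\]

\begin{lemma}\label{coer}
If $\epsilon=\epsilon(N,m,a)$ is small enough, $\BB$ is bounded on $X\times X$, and there exist $c_0,C_0>0$ such that
\begin{equation}\label{garding}
\re\BB(V,V)+C_0\|V\|_H^2\geq c_0\|V\|_X^2\qquad\forall V\in X .
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu=1+\epsilon\jy^{\kappa-1}$. Unless indicated, constants do not depend on $\epsilon$. Since $2m(\kappa-1)=\kappa$ and $(2m-1)(\kappa-1)=1$,
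\begin{equation}\label{mu}
\mu^{2m}\leq C(1+\epsilon^{2m}\jy^\kappa),\qquad |y|\leq C_\epsilon\,\mu^{2m-1}.
\end{equation}
On a unit cube $Q$, for $j<m$ and $0<\tau\leq1$, we have the interpolation inequality
\[
\|\nabla^jw\|_{L^2(Q)}\leq\tau\|\nabla^mw\|_{L^2(Q)}+C\tau^{-j/(m-j)}\|w\|_{L^2(Q)} .
\]
On $Q$ the function $\mu$ is comparable to a constant $\mu_Q\geq1$. Taking for $\tau$ a small multiple of $\mu_Q^{j-m}$ and summing the squares over the cubes, we obtain, for every $\eta>0$,
\begin{equation}\label{interp}
\|\mu^{m-j}\nabla^jw\|\leq\eta\|D^mw\|+C_\eta\|\mu^mw\|\qquad(0\leq j<m).
\end{equation}
Since $|\nabla^i\phi|\leq C\mu$ for $1\leq i\leq m$, Leibniz's formula gives
\[
e^{\pm\phi}D^m(e^{\mp\phi}w)=D^mw+R^\pm w,\qquad |R^\pm w|\leq C\sum_{j<m}\mu^{m-j}|\nabla^jw| .
\]
With $z=e^\phi Z$, the form becomes
\[
\BB(V,Z)=a\int(D^mw+R^+w)\cdot\overline{(D^mz+R^-z)}\,dy+\frac1{2m}\int\big((y\cdot\nabla\phi)w-y\cdot\nabla w\big)\bar z\,dy .
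\]
It is bounded by \eqref{mu} and \eqref{interp}; for the last term, use
$|\int(y\cdot\nabla w)\bar z|\leq C_\epsilon\|\mu^{m-1}\nabla w\|\,\|\mu^mz\|$.

Now take $Z=V$. We have $-\re\int(y\cdot\nabla w)\bar w=\frac N2\|w\|^2$, and $y\cdot\nabla\phi\geq\epsilon(\jy^\kappa-1)$ because $1<\kappa\leq2$. Using \eqref{interp} with a small $\eta$, we get
\[
\re\BB(V,V)\geq\frac{\re a}2\|D^mw\|^2+\Big(\frac\epsilon{2m}-C\epsilon^{2m}\Big)\|\jy^{\kappa/2}w\|^2-C\|w\|^2 .
\]
This is \eqref{garding} when $\epsilon$ is small.
\end{proof}

We use the convention $\hat V(\xi)=\int e^{-i\xi\cdot y}V\,dy$ and define $F$ by $\hat F=e^{-a|\xi|^{2m}}$. Shifting the contour in the inversion formula gives the classical bound $|\partial^\gamma F(y)|\leq C_\gamma e^{-\delta_0|y|^\kappa}$, with $\delta_0>0$ independent of $\gamma$. We fix $\epsilon<\delta_0$ as in Lemma \ref{coer}. Then all the derivatives of $F$ belong to $X$.

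We identify a function $f$ with the antilinear form $Z\mapsto\int f\bar Ze^{2\phi}$ and denote by $X'$ the antidual of $X$. By the Lax--Milgram theorem, $K=(\LL+C_0)^{-1}:X'\to X$ is an isomorphism. It commutes with $O(N)$, and its restriction to $X$ is compact. Set $G(p,V)=K(|V|^{p-1}V)$. For $1<p\leq p^*$, a function $V\in X$ solves \eqref{P} in the sense of distributions if and only if
\begin{equation}\label{fix}
V=(\lambda+C_0)KV-b\,G(p,V).
\end{equation}

\begin{lemma}\label{nonlin}
Let $1<p'\leq p^*$. On bounded subsets of $[p',p^*]\times X$, the map $G$ is Lipschitz continuous and has relatively compact range in $X$. Moreover $\|G(p,V)\|_X\leq C\|V\|_X^p$, and $G(p,\cdot)$ is Fr\'echet differentiable over $\R$.
\end{lemma}
\begin{proof}
For $p,\tilde p\in[p',p^*]$ and $v,\tilde v\in\C$,
\[
\big||v|^{p-1}v-|\tilde v|^{\tilde p-1}\tilde v\big|\leq C(1+|v|+|\tilde v|)^{q-1}\big(|v-\tilde v|+|p-\tilde p|\,|v|\big).
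\]
Since $|V|\leq|e^\phi V|$, H\"older's inequality shows that $(p,V)\mapsto|V|^{p-1}V\in X'$ is Lipschitz continuous on bounded sets when $V$ is measured by $\|e^\phi V\|_{L^2\cap L^{q+1}}$. The unit ball of $X$ is relatively compact for this norm, which proves the first assertion. The bound follows by homogeneity. The last assertion follows from the differentiability of $w\mapsto|w|^{p-1}w$ from $L^{p+1}$ to its dual.
\end{proof}

\subsection{Regularity and spectrum}
\begin{lemma}\label{reg}
Let $1<p\leq p^*$, $\lambda\in\C$, and let $V\in X\setminus\{0\}$ solve \eqref{fix}. Then $V\in C^{2m}(\R^N)$, estimate \eqref{decay} holds, and $\re\lambda>N/4m$.
\end{lemma}
\begin{proof}
Let $\mathcal E^r$ be the class of functions whose norm in $L^r(B_1(z))$ is $O(e^{-\delta|z|^\kappa})$, uniformly in $z\in\R^N$, for some $\delta>0$. It is stable under multiplication by polynomials, and $V\in\mathcal E^{p+1}$. We write the equation as
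\[
a(-\Delta)^mV=\frac1{2m}\operatorname{div}(yV)+\Big(\lambda-\frac N{2m}\Big)V-b|V|^{p-1}V .
\]
Assume $V\in\mathcal E^r$ with $p+1\leq r<\infty$. By interior elliptic estimates, the norm of $V$ in $W^{2m-1,r}(B_1(z))+W^{2m,r/p}(B_1(z))$ has a decay of the same type. Sobolev's embedding gives $V\in\mathcal E^{\tilde r}$ whenever $1/\tilde r>1/r-\theta$, where
\[
\theta=\min\Big\{\frac{2m-1}N,\ \frac{2m}N-\frac{p-1}{p+1}\Big\}>0 .
\]
After finitely many steps $V\in\mathcal E^\infty$, which is \eqref{decay}. Then $V$ belongs to $W^{2m-1,r}_{loc}$, and hence to $W^{2m,r}_{loc}$, for all $r<\infty$. Schauder's theorem gives $V\in C^{2m}$. Finally we test the equation with $Z=e^{-2\phi}V$:
\[
\re a\,\|D^mV\|^2+\re b\int|V|^{p+1}dy=\Big(\re\lambda-\frac N{4m}\Big)\|V\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}[cf.\ \cite{EGKP}]\label{spec}
If $Q$ is a homogeneous polynomial of degree $l$, then $\LL\,Q(\partial)F=\lambda_l\,Q(\partial)F$. Conversely, if $V\in X\setminus\{0\}$ and $(\LL-\lambda)^nV=0$ for some $n\geq1$, then $\lambda=\lambda_l$ and $V=Q(\partial)F$ for some such $l$ and $Q$.
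\end{lemma}
\begin{proof}
For $V\in X$ the function $Y=e^{a|\xi|^{2m}}\hat V$ is entire. On $Y$, the operator $\LL$ acts as $(N+\xi\cdot\nabla_\xi)/2m$. Thus it multiplies the homogeneous part of degree $l$ of the Taylor series by $\lambda_l$.
\end{proof}

Since $F$ is radial, $Q(\partial)F$ has the same orthogonal symmetries as $Q$. In the subspace $\Xr$ of radial functions, the eigenvalues are therefore the $\lambda_l$ with $l$ even, and they are algebraically simple. We denote by $\psi_l$ the positive multiple of $(-\Delta)^{l/2}F$ with $\|\psi_l\|_X=1$.

\section{Existence of real very singular solutions}
In this section $a=b=1$, $1<p<p_0$, $\lambda=\alpha$, and all functions are real. Given a subgroup $\Gamma$ of $O(N)$ and a homomorphism $\chi:\Gamma\to\{\pm1\}$, we say that $V$ is {\it of class} $\chi$ if $V\circ\gamma=\chi(\gamma)V$ for all $\gamma\in\Gamma$.

\begin{prop}\label{parity}
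Assume that no nonzero homogeneous polynomial of class $\chi$ has degree $\sigma$, and that the polynomials of class $\chi$ and degree less than $\sigma$ form a space of odd dimension $d$. Then there is a real profile of class $\chi$ in $X$.
\end{prop}
\begin{proof}
Let $X_\chi\subset X$ be the closed subspace of functions of class $\chi$. Since the nonlinearity is odd, the compact map $T(V)=\Lambda KV-G(p,V)$, where $\Lambda=\alpha+C_0$, sends $X_\chi$ to itself.

\step{Step 1- The a priori estimate.} If $V=\theta T(V)$ with $0\leq\theta\leq1$, then \eqref{garding} yields
\[
c_0\|V\|_X^2+\theta\int|V|^{p+1}e^{2\phi}dy\leq\theta\Lambda\|V\|_H^2 .
\]
We apply \eqref{split} with $\Lambda R^{-\kappa}=c_0/2$, and use $\Lambda V^2\leq|V|^{p+1}+\Lambda^{(p+1)/(p-1)}$ in $B_R$. This gives
\[
\frac{c_0}2\|V\|_X^2\leq\Lambda^{(p+1)/(p-1)}\int_{B_R}e^{2\phi}dy .
\]
Hence the Leray--Schauder degree of $I-T$ on a large ball of $X_\chi$ is $1$.

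\step{Step 2- The index of zero.} We have $T'(0)=\Lambda K$. By Lemma \ref{spec}, its nonzero eigenvalues in $X_\chi$ are the numbers $(\alpha+C_0)/(\lambda_l+C_0)$. The algebraic multiplicity is the dimension of the space of homogeneous polynomials of class $\chi$ and degree $l$. Thus $1$ is not an eigenvalue, and the eigenvalues larger than $1$ have total multiplicity $d$. The index of $0$ is $(-1)^d=-1$. Consequently $T$ has a nonzero fixed point, which is a profile by Lemma \ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For radial functions and $4j<\sigma<4j+2$, we have $d=2j+1$. For odd functions on $\R$ and $4j+1<\sigma<4j+3$, we have again $d=2j+1$. Proposition \ref{parity} applies in both cases.
\end{proof}

To distinguish profiles of different classes, we show that one profile cannot have too many symmetries. Let $\HH(V)$ be the set of hyperplanes through $0$ across which $V$ is odd.

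\begin{lemma}\label{planes}
Let $N\geq2$. Every real profile $V\in X$ satisfies $\#\HH(V)\leq C(1+\alpha)$, with $C=C(N,m)$.
\end{lemma}
\begin{proof}
Suppose that $V$, and thus $w=e^\phi V$, is odd across $h\geq1$ distinct hyperplanes. On each sphere centred at $0$, the component of $w$ on the spherical harmonics of degree $l$ has the same property. It is the restriction of a homogeneous polynomial of degree $l$ which vanishes on $h$ hyperplanes, so it is zero if $l<h$. Therefore
\[
h^2\int|y|^{-2}w^2dy\leq\|\nabla w\|^2 .
\]
The equation and \eqref{garding} give $\|V\|_X^2\leq A\|w\|^2$, where $A=(\alpha+C_0)/c_0$. By interpolation, $\|\nabla w\|^2\leq A^{1/m}\|w\|^2$. Using \eqref{split} with $R^\kappa=2A$, we get
\[
\|w\|^2\leq2\int_{B_R}w^2dy\leq2R^2h^{-2}A^{1/m}\|w\|^2 .
\]
Since $2/\kappa+1/m=2$, it follows that $h\leq CA$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $L\geq0$ be the integer such that $L<\sigma\leq L+1$, and put $n=[N/2]$, $\nu=N-n$. We write $y=(z_1,\dots,z_n)\in\C^n$, with one more real coordinate $y_N$ if $N$ is odd.

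Let $\kk=(k_1,\dots,k_n)$ have nonnegative integer entries, with sum $|\kk|$. We say that a function is of class $\kk$ if

(i) it is radial in $z_i$ when $k_i=0$;

(ii) it changes sign under $z_i\mapsto\bar z_i$ and under $z_i\mapsto e^{\sqrt{-1}\,\pi/k_i}z_i$ when $k_i\geq1$;

(iii) it is even in $y_N$ when $N$ is odd.

\noindent Expanding in monomials in $z_i$, $\bar z_i$, we see that the polynomials of class $\kk$ have the basis
\begin{equation}\label{basis}
y_N^{2e_0}\prod_{i=1}^n|z_i|^{2e_i}\prod_{k_i\geq1}\im z_i^{(2j_i+1)k_i},\qquad e_i,j_i\geq0,
\end{equation}
where the first factor is omitted if $N$ is even. In particular the class contains nonzero functions, so the signs in (i)--(iii) define a homomorphism $\chi$. All the degrees in \eqref{basis} have the parity of $|\kk|$. If $L-|\kk|$ is even, none of them equals $\sigma$.

\step{Step 1- Existence.} Take $\kk=(L,0,\dots,0)$. Exactly one polynomial in \eqref{basis} has degree at most $L$. Proposition \ref{parity} gives a real profile.

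\step{Step 2- Many classes contain a profile.} Fix a power $P$ of $2$ with $P>\nu$. Call $\kk$ {\it admissible} if
\[
k_i\geq\frac L{2n}\ \text{ for all }i,\qquad L-|\kk|=2J,\qquad J\in P\mathbb Z,\qquad 0\leq J\leq\frac L{8n}.
\]
If we choose such a $J$, and any integers $k_1,\dots,k_{n-1}$ in $[L/2n,3L/4n]$, then the remaining entry satisfies $k_n\geq(n+2)L/4n\geq L/2n$. Hence, for large $L$, there are at least $cL^n$ admissible $\kk$.

Let $\kk$ be admissible. If some $j_i\geq1$ in \eqref{basis}, the degree is at least $|\kk|+2k_i>L$. So $d$ is the number of monomials of degree at most $J$ in $\nu$ variables:
\[
d=\binom{J+\nu}{\nu}=\prod_{i=1}^\nu\frac{J+i}i .
\]
For $1\leq i\leq\nu$, the integers $J+i$ and $i$ are divisible by the same powers of $2$. Thus $d$ is odd, and there is a real profile of class $\kk$.

\step{Step 3- Counting modulo congruence.} By a {\it regular pencil of order $k$} we mean $k$ hyperplanes which contain a subspace of codimension two, the axis, and whose consecutive angles are $\pi/k$. If $V$ is of an admissible class $\kk$, then $\HH(V)$ contains the regular pencils $\{\im z_i^{k_i}=0\}$.

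For a real profile $V\in X$, let $\mathcal K(V)$ be the set of integers $k\geq L/2n$ such that $\HH(V)$ contains a regular pencil of order $k$. This set depends only on the congruence class of $V$. We claim that $\#\mathcal K(V)\leq C(N,m)$ if $L\geq4n$.

By Lemma \ref{planes}, $\#\HH(V)\leq C_1L$. A pencil of order $k\geq L/2n\geq2$ contains at least $L^2/16n^2$ pairs of hyperplanes, and each pair determines the axis. So at most $8n^2C_1^2$ axes occur. Fix one of them. The set $\HH(V)$ is invariant under reflection across any of its elements. Its elements which contain the axis therefore form a regular pencil, of some order $k^*\leq C_1L$. The order $k$ of a regular subpencil divides $k^*$, and $k\geq L/2n$ implies $k^*/k\leq2nC_1$. Each axis thus contributes at most $2nC_1$ values of $k$, and the claim follows.

Consequently one congruence class meets a bounded number of admissible classes. By Step 2, there are at least $cL^n$ congruence classes when $L$ is large. Since $L\geq2m(1+\beta)/(p-1)-N-1$, this is the required bound for $p$ close to $1$. For the other values of $p$ it follows from Step 1, after decreasing $c$.
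\end{proof}

\section{Global branches of radial solutions}
We return to complex functions and general $a,b$. Let $(\cdot,\cdot)$ be the inner product of $\Xr$, linear in the first variable, and let $S$ be the unit sphere of $\Xr$. Let $\PP$ be the space of complex lines in $\Xr$, and write $[W]$ for the line through $W\neq0$. This is a metrizable Hilbert manifold, with charts $h\mapsto[W_0+h]$, where $W_0\in S$ and $h\perp W_0$. Hence $\mathcal M=\C\times\PP$ is an absolute neighbourhood retract.

We use the fixed point index on such spaces \cite{Gr,GD}. It is an integer, defined for every continuous locally compact map $\Psi$ from an open subset of $\mathcal M$ to $\mathcal M$ whose fixed point set is compact. It is additive, and it vanishes if there is no fixed point. At an isolated fixed point it is the Leray--Schauder index of $I-\Psi$ in a chart. Finally, let $\mathcal I$ be an interval, let $\mathcal O\subset\mathcal I\times\mathcal M$ be open, and let $\Psi:\mathcal O\to\mathcal M$ be continuous and locally compact. If the set $\{(\theta,x)\in\mathcal O:\Psi(\theta,x)=x\}$ is compact, then the index of $\Psi(\theta,\cdot)$ does not depend on $\theta$.

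\subsection{A nonlinear eigenvalue problem}
For $s\geq0$, $\lambda\in\C$ and $W\in S$, we set
\[
p(\lambda)=1+\frac{1+\beta}{\max\{\re\lambda,\,N/4m\}}\in(1,p^*],
\]
\[
E(s,\lambda,W)=W-(\lambda+C_0)KW+s\,b\,G(p(\lambda),W).
\]
Let $\Sigma$ be the set of $(s,\lambda,[W])$, with $W\in S$, such that $E(s,\lambda,W)=0$. Its points with $s=0$ are $z_l=(0,\lambda_l,[\psi_l])$, $l$ even.

If $s>0$ and $p=p(\lambda)$, then $V=s^{1/(p-1)}W$ solves \eqref{fix}. By Lemma \ref{reg}, $\re\lambda>N/4m$. Thus $\re\lambda=(1+\beta)/(p-1)$ and $V$ is a profile. Conversely, every profile in $\Xr$ arises in this way. Indeed, the identity at the end of the proof of Lemma \ref{reg} holds for such a profile, and it forces $p<p^*$.

\begin{lemma}\label{compact}
For every $\Lambda>0$, the set $\Sigma\cap\{\re\lambda\leq\Lambda\}$ is compact.
\end{lemma}
\begin{proof}
Take a point of this set, and put $p=p(\lambda)$ and $I=\int|W|^{p+1}e^{2\phi}$. Then
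\begin{equation}\label{test}
\BB(W,W)+s\,b\,I=\lambda\|W\|_H^2 .
\end{equation}
Taking real parts and using \eqref{garding},
\[
c_0+s\,I\re b\leq(\Lambda+C_0)\|W\|_H^2\leq\Lambda+C_0 .
\]
So $\|W\|_H\geq c$ and $sI\leq C$, and \eqref{test} gives $|\lambda|\leq C$. By \eqref{split}, $\int_{B_R}|W|^2e^{2\phi}\geq c$ for a fixed $R$. H\"older's inequality then gives $I\geq c$, so that $s\leq C$. Moreover $p(\lambda)$ stays away from $1$. Compactness now follows from the equation $E=0$ and Lemma \ref{nonlin}.
\end{proof}

The next lemma turns zeros modulo phases into fixed points in $\mathcal M$.

\begin{lemma}\label{local}
Let $\mathcal D\subset\C$ be open and let $e:\mathcal D\times S\to\Xr$ be continuous. Assume that $e(\zeta,cW)=c\,e(\zeta,W)$ for $|c|=1$, and that $(\zeta,W)\mapsto W-e(\zeta,W)$ is locally compact. On the open set where $|(e,W)|<1/2$, define
\begin{equation}\label{Psi}
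\Psi(\zeta,[W])=\big(\zeta-(e,W),\,[W-e]\big).
\end{equation}
The fixed points of $\Psi$ are the zeros of $e$.

Let $(\zeta_0,W_0)$ be a zero. Assume that the map $(\zeta,h)\mapsto e\big(\zeta,(W_0+h)/\|W_0+h\|_X\big)$, where $h\perp W_0$, has an injective real Fr\'echet derivative $e'$ at $(\zeta_0,0)$. Then $e'$ is bijective, and the fixed point is isolated, with index $\pm1$. The index is $+1$ if $e'$ is complex linear.
\end{lemma}
\begin{proof}
The map is well defined because $(W-e,W)\neq0$. At a fixed point, $e$ is both orthogonal and parallel to $W$, so $e=0$. The converse is clear.

In the chart at $[W_0]$, the coordinate of $[T]$ is $T/(T,W_0)-W_0$. Let $\Pi$ be the orthogonal projection onto $W_0^\perp$ and let $\tau=\|W_0+h\|_X$. The coordinate of $[W-e]$ is $(h-\tau\Pi e)/(1-\tau(e,W_0))$. Hence, in the chart,
\[
(I-\Psi)(\zeta,h)=\big((e,W_0),\,\Pi e\big)+O\big(\|e\|_X(\|h\|_X+\|e\|_X)\big).
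\]
Thus $I-\Psi'$ is $e'$ followed by the complex linear isomorphism $\Xr\to\C\times W_0^\perp$. The operator $\Psi'$ is compact, as the derivative of a locally compact map. So $I-\Psi'$, being injective, is bijective. The index is $(-1)^d$, where $d$ is the sum of the real dimensions of the generalized eigenspaces of $\Psi'$ for the real eigenvalues larger than $1$. In the complex linear case these are complex subspaces, and $d$ is even.
\end{proof}

\begin{lemma}\label{arc}
Let $l$ be even. The map $e(\lambda,W)=E(0,\lambda,W)$ has a bijective complex linear derivative at $(\lambda_l,\psi_l)$. The point $z_l$ has an open neighbourhood in $\Sigma$ which is a continuous arc parametrized by $s\in[0,s_l)$.
\end{lemma}
\begin{proof}
The derivative is $e'(\dot\lambda,h)=K\big((\LL-\lambda_l)h-\dot\lambda\psi_l\big)$, which is complex linear. If it vanishes, then $(\LL-\lambda_l)^2h=0$, so $h\in\C\psi_l$ by Lemma \ref{spec}. Since $h\perp\psi_l$, we get $h=0$ and $\dot\lambda=0$. By Lemma \ref{local}, $e'$ is bijective.

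In the chart, $e$ is smooth. By Lemma \ref{nonlin}, the norm and the Lipschitz constant of $E(s,\cdot)-e$ are $O(s)$ near $(\lambda_l,0)$. For small $s$, the contraction principle gives a unique zero in a fixed neighbourhood, and this zero is continuous in $s$.
\end{proof}

\noindent{\it Remark.} If $a=b=1$, complex conjugation preserves $\Sigma$ and fixes $z_l$. By uniqueness, on this arc $\lambda$ is real and $W$ is real up to a constant phase.

\subsection{Continuation and counting}
\begin{proof}[Proof of Theorem C]
Let $\Sigma_l$ be the connected component of $z_l$ in $\Sigma$.

\step{Step 1- $\re\lambda$ is unbounded on $\Sigma_l$.} Suppose not. By Lemma \ref{compact}, $\Sigma_l$ is a compact component of the locally compact space $\Sigma$. Hence it is contained in a compact, relatively open subset $\Sigma'$ of $\Sigma$. Choose an open set $\mathcal O\subset[0,\infty)\times\mathcal M$ such that $\mathcal O\cap\Sigma=\Sigma'$ and $|(E,W)|<1/2$ in $\mathcal O$. On $\mathcal O$ define $\Psi_s$ by \eqref{Psi}, with $\zeta=\lambda$ and $e=E(s,\cdot)$.

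The index of $\Psi_s$ does not depend on $s$. It is zero for large $s$, since $\Sigma'$ is compact. By Lemmas \ref{local} and \ref{arc}, its value at $s=0$ is the number of points $z_j$ in $\Sigma'$, which is at least one. This is a contradiction.

\step{Step 2- Removal of the trivial solutions.} We claim that $\Sigma_l^+=\Sigma_l\cap\{s>0\}$ is connected. Suppose that it is the disjoint union of two nonempty relatively open sets. For each $z_j\in\Sigma_l$, the arc of Lemma \ref{arc} without its end point lies in one of them. Adding $z_j$ to that set, we obtain a partition of $\Sigma_l$ into two nonempty open sets, which is impossible.

The image of $\Sigma_l^+$ by $\re\lambda$ is therefore an interval. It is unbounded above and has $\lambda_l$ in its closure, so it contains $(\lambda_l,\infty)$. We set
\[
\mathcal C_l=\big\{\big(p(\lambda),\,\im\lambda,\,s^{1/(p(\lambda)-1)}W\big):\ W\in S,\ (s,\lambda,[W])\in\Sigma_l^+\big\}.
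\]
This set is connected because $S\to\PP$ is an open map with connected fibres. It has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem D]
We use polar coordinates in the quadrant $\{s\geq0,\ \re\lambda\leq\alpha\}$. For $0\leq\theta\leq\pi/2$ and $\re\zeta>0$, put
\[
s=\re\zeta\,\sin\theta,\qquad\lambda=\alpha-\re\zeta\,\cos\theta-i\im\zeta .
\]
Let $\Psi_\theta$ be the map \eqref{Psi} associated with $e(\zeta,W)=E(s,\lambda,W)$. By hypothesis, $\Sigma$ does not meet the corner $\{s=0,\ \re\lambda=\alpha\}$. So the set of fixed points of this homotopy is homeomorphic to $\Sigma\cap\{\re\lambda\leq\alpha\}$, which is compact.

The fixed points of $\Psi_{\pi/2}$ correspond to the pairs $(\omega,V)$ of the theorem, and we define their total index to be the index of $\Psi_{\pi/2}$. It equals the index of $\Psi_0$. For $\theta=0$ we have $s=0$ and $\lambda=\alpha-\zeta$. The fixed points are then the $M$ points $z_l$ with $l<\sigma$, and each has index $+1$. The total index is thus $M$.

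For $\theta=\pi/2$ the exponent $p$ is fixed. With $V=s^{1/(p-1)}W$,
\[
e=s^{-1/(p-1)}K\big(\LL V+b|V|^{p-1}V-\lambda V\big).
\]
In the chart at $[W_0]$, the derivative of $(s,h)\mapsto V$ is injective. Its range $\R W_0\oplus W_0^\perp$ does not contain $iV$. Hence $e'$ is injective at a nondegenerate profile, which is therefore isolated and has index $\pm1$. If all the profiles are nondegenerate, at least $M$ of them are needed to make up the total.
\end{proof}

\section{A closed real branch}
In this section $N=1$, $a=b=1$, $\beta\geq0$, $m\geq2$, and all functions are real and even. The constants $c,C,c_1,C_1,C_2$ are absolute. In particular they do not depend on $m$.

We take $\lambda\in\R$ as the parameter, with $p=p(\lambda)$ and $\sigma=2m\lambda-1$. Let $\NN\subset\R\times\Xr$ be the set of real nonzero solutions $(\lambda,V)$ of \eqref{fix}. We use the norm
\begin{equation}\label{star}
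\|V\|_*:=\sup_{y\in\R}\,(1+|y|)|V(y)|\leq\frac1{2\pi}\int\big(|\hat V|+|\hat V'|\big)d\xi ,
\end{equation}
which is continuous on $X$.

Let $\mathcal F$ be the compact set of functions $\Theta=AF-BF''$ with $A,B\geq0$ and $\Theta(0)=1$. Here $\hat\Theta=(A+B\xi^2)e^{-\xi^{2m}}\geq0$, and the normalization implies $c\leq A+B\leq C$. There exist $C_1\geq1$ and $c_1\in(0,1]$ such that
\begin{equation}\label{Theta}
\|\Theta\|_*\leq C_1,\qquad|\Theta'|\leq C_1,\qquad|\Theta(y)|\leq1-c_1\min\{1,y^2\}\qquad\forall\Theta\in\mathcal F .
\end{equation}
The first two bounds follow from \eqref{star} and Fourier inversion. For the third,
\[
1-|\Theta(y)|\geq\frac1{2\pi}\int\hat\Theta(\xi)\,(1-|\cos\xi y|)\,d\xi\geq c\int_0^1\xi^2\sin^2(\xi y)\,d\xi .
\]
For $0<r<1$ we define the cone
\[
\UU(r)=\big\{t(\Theta+R)\in\Xr:\ t\in\R\setminus\{0\},\ \Theta\in\mathcal F,\ \|R\|_*\leq r\big\}.
\]
For $V$ in this cone, $t$ has the sign of $V(0)$, and $(1-r)|t|\leq\|V\|_{L^\infty}\leq2|t|$. Therefore $\UU(r)$ is closed in $\Xr\setminus\{0\}$. Its interior contains $\UU(r/2)$.

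\begin{prop}\label{cone}
There exist $\rho\in(0,1)$ and $m_0$ such that the following holds for $m\geq m_0$. Let $(\lambda,V)\in\NN$ satisfy $\sigma<3$, $V\in\UU(\rho)$ and $V(0)>0$. Put $A=\int V\,dy$ and $B=-\frac12\int y^2V\,dy$. Then
\begin{equation}\label{signs}
\sigma A>0,\qquad(2-\sigma)B>0 .
\end{equation}
If moreover $0<\sigma<2$, then $V\in\UU(\rho/2)$.
\end{prop}
\begin{proof}
Let $0<\delta\leq1/(4C_1)$, to be chosen below, and let $\rho=c_1\delta^2/4$. Write $V=tU$, where $t>0$, $U=\Theta+R$, $\Theta\in\mathcal F$ and $\|R\|_*\leq\rho$. Put $f=|V|^{p-1}V$.

\step{Step 1- The absorption is concentrated near the origin.} By \eqref{Theta}, we have $U>0$ for $|y|\leq\delta$, and $U\geq1-2\rho$ for $|y|\leq\rho/C_1$. For $|y|\geq\delta$, we have $|U|\leq\min\{1-3\rho,\,(C_1+1)/|y|\}$. Consequently, if $p\geq6$,
\[
\int_{|y|\leq\delta}y^2U^pdy\geq c_\delta(1-2\rho)^p,\qquad\int_{|y|\geq\delta}(1+y^4)|U|^pdy\leq C_\delta(1-3\rho)^{p-6}.
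\]
Since $\sigma<3$ and $\beta\geq0$, we have $p>1+m/2$. So if $m\geq m_1(\delta)$, the second integral is at most $\delta^4/4$ times the first. It follows that
\begin{equation}\label{moments}
\int f\geq\frac12\|f\|_{L^1},\quad\int y^2f>0,\quad\int|yf|\leq2\|f\|_{L^1},\quad\int y^4|f|\leq2\delta^4\|f\|_{L^1}.
\end{equation}

\step{Step 2- The moment identities.} The function $Y=e^{\xi^{2m}}\hat V$ is even and entire. It satisfies
\begin{equation}\label{ode}
\xi Y'-\sigma Y=-2m\,e^{\xi^{2m}}\hat f .
\end{equation}
Because $m\geq2$, we have $Y=A+B\xi^2+O(\xi^4)$ and $e^{\xi^{2m}}\hat f=\int f-\frac{\xi^2}2\int y^2f+O(\xi^4)$ near $0$. Hence
\begin{equation}\label{id}
\sigma A=2m\int f\,dy,\qquad(2-\sigma)B=m\int y^2f\,dy .
\end{equation}
Together with \eqref{moments}, this proves \eqref{signs}.

\step{Step 3- Improvement of the cone.} Assume $0<\sigma<2$. By \eqref{moments} and \eqref{id}, $B>0$ and $A\geq\frac m2\|f\|_{L^1}$. Set
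\[
r(\xi)=\int\Big(\cos\xi y-1+\frac{\xi^2y^2}2\Big)f\,dy,\qquad k_\tau(\xi)=e^{-(1-\theta)\xi^{2m}}-e^{-\xi^{2m}},\qquad\theta=\tau^{2m}.
\]
The function $\tilde Y=Y-A-B\xi^2$ is $O(\xi^4)$ and solves $\xi\tilde Y'-\sigma\tilde Y=-2m\big((e^{\xi^{2m}}-1)\hat f+r\big)$. Integrating from $0$, we find
\begin{equation}\label{rep}
\hat V-(A+B\xi^2)e^{-\xi^{2m}}=-2m\int_0^1\Big(k_\tau(\xi)\hat f(\tau\xi)+e^{-\xi^{2m}}r(\tau\xi)\Big)\tau^{-\sigma-1}d\tau .
\end{equation}
We estimate the right-hand side in $W^{1,1}(\R)$, using $\tau^{-\sigma-1}\leq\tau^{-3}$.

For $0<\tau<1$, the function $k_\tau$ is nonnegative and vanishes at $0$ and at infinity. It has a single critical point on $(0,\infty)$, where it equals $\theta e^{-(1-\theta)\xi^{2m}}\leq\theta$. Thus $\int|k_\tau'|\,d\xi\leq4\theta$. Moreover
\[
\int k_\tau\,d\xi=2\Gamma\Big(1+\frac1{2m}\Big)\big((1-\theta)^{-1/2m}-1\big)\leq2\theta(1-\theta)^{-1/2}.
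\]
By \eqref{moments}, $|\hat f|+|\hat f'|\leq3\|f\|_{L^1}$. So the first term under the integral sign in \eqref{rep} contributes at most
\[
C\|f\|_{L^1}\int_0^1\frac{\theta}{\sqrt{1-\theta}}\,\frac{d\tau}{\tau^3}=\frac{C\|f\|_{L^1}}{2m}\int_0^1\frac{\theta^{-1/m}}{\sqrt{1-\theta}}\,d\theta\leq\frac Cm\|f\|_{L^1}.
\]
Next, $|r(\xi)|+|\xi r'(\xi)|\leq C\delta^4\xi^4\|f\|_{L^1}$, and $\int m|\xi|^{2m+3}e^{-\xi^{2m}}d\xi\leq C$. The $W^{1,1}$ norm of $e^{-\xi^{2m}}r(\tau\xi)$ is therefore at most $C\tau^4\delta^4\|f\|_{L^1}$, and the second term contributes at most $C\delta^4\|f\|_{L^1}$. By \eqref{star},
\[
\|V-(AF-BF'')\|_*\leq Cm\Big(\frac1m+\delta^4\Big)\|f\|_{L^1}\leq C_2\Big(\frac1m+\delta^4\Big)\,(AF-BF'')(0).
\]
We now fix $\delta$ so small that $C_2\delta^4\leq c_1\delta^2/16=\rho/4$. Then we fix $m_0\geq m_1(\delta)$ such that $C_2/m_0\leq\rho/4$. For $m\geq m_0$ this gives $V\in\UU(\rho/2)$.
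\end{proof}

\begin{proof}[Proof of Theorem E]
Let
\[
\mathcal S=\{(\lambda,V)\in\NN:\ 0<\sigma<2,\ V\in\UU(\rho)\}.
\]
We apply Proposition \ref{cone} to $V$ or to $-V$. Its last assertion shows that $\mathcal S$ is open in $\NN$. A point of $\NN$ in the closure of $\mathcal S$ satisfies $V\in\UU(\rho)$ and $0\leq\sigma\leq2$, and \eqref{signs} excludes $\sigma=0$ and $\sigma=2$. So $\mathcal S$ is also closed in $\NN$. By Lemma \ref{compact} it is bounded.

Suppose that a sequence $(\lambda^{(k)},V_k)\in\NN$ converges to $(\lambda,0)$. By Lemma \ref{compact}, $\lambda=\lambda_l$ for some even $l$, and $V_k/\|V_k\|_X\to\psi_l$ after changing signs. If $l=0$ or $l=2$, then $\psi_l$ is a positive multiple of an element of $\mathcal F$. For large $k$ we thus have $V_k\in\UU(\rho)$ and $V_k(0)>0$. If $l=0$, then $A>0$ for large $k$, and \eqref{signs} gives $\sigma>0$. If $l=2$, then $B>0$ for large $k$, and \eqref{signs} gives $\sigma<2$. Hence all the points of $\NN$ close to $(\lambda_0,0)$ or $(\lambda_2,0)$ belong to $\mathcal S$. It follows that $\overline{\mathcal S}$ is open and closed in $\overline\NN$, and that
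\[
\overline{\mathcal S}\subset\mathcal S\cup\{(\lambda_0,0),(\lambda_2,0)\}.
\]

Equation \eqref{fix} reads $V=(\lambda+C_0)KV-G(p(\lambda),V)$. Here $K$ is linear and compact, and $G$ is compact and $o(\|V\|_X)$, uniformly for bounded $\lambda$. The number $\lambda_0+C_0$ is an algebraically simple characteristic value of $K$. By Rabinowitz's alternative \cite[Theorem 1.3]{Ra}, the point $(\lambda_0,0)$ belongs to $\overline\NN$, and its component in $\overline\NN$ either is unbounded or contains $(\lambda_l,0)$ for some $l\neq0$. This component lies in the bounded set $\overline{\mathcal S}$. So it contains $(\lambda_2,0)$, and its other points satisfy $0<\sigma<2$, that is $p_2<p<p_0$.
\end{proof}

\end{document}
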